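# Hermite series in rearrangement-invariant spaces: convergence under arbitrary truncations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musil and Spektor characterised the norm convergence of truncated Hermite sums between rearrangement-invariant spaces by the boundedness of the Stieltjes transform, for truncation radii $T_n=o(n^{1/34})$. We determine the norm of $\chi_TS_n\chi_U$ up to absolute constants, for all $n$, all radii $T,U\in[1,\infty]$ and all pairs of rearrangement-invariant spaces. This gives a necessary and sufficient condition for convergence with no hypothesis on the spaces or on the growth of the radii. The Stieltjes criterion is valid exactly when $\limsup T_n/\sqrt{2n}<1$. If the function itself is not truncated, it is valid exactly when $T_n=O(n^{1/3}\log^2n)$. For the untruncated series it is replaced by a Calderón operator.

## 1. Introduction

Let $h_0,h_1,\dots$ be the $L^2(\mathbb R)$-normalised Hermite functions and let $S_nf=\sum_{j\le n}\langle f,h_j\rangle h_j$. For $T\in[1,\infty]$, let $\chi_T$ be the indicator of $(-T,T)$.

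Throughout, $X$ and $Y$ are rearrangement-invariant (r.i.) Banach function spaces on $\mathbb R$ in the sense of [2], identified with their representations on $(0,\infty)$. We write $\varphi_X(t)=\|\chi_{(0,t)}\|_X$, and $X_b$ is the closure of the simple functions in $X$. Given sequences $T_n,U_n\in[1,\infty]$ tending to $\infty$, we ask when

$$
\|\chi_{T_n}S_n(\chi_{U_n}f)-f\|_Y\to0\quad\text{for every }f\in X_b. \tag{C}
$$

### Previously known results

* Askey and Wainger [1] proved that for $T_n=U_n=\infty$ and $X=Y=L^p$, (C) holds if and only if $4/3<p<4$. Muckenhoupt [6] proved weighted versions.
* Mastroianni and Vértesi [5] and Mastroianni and Notarangelo [4] studied Fourier sums for Freud and Laguerre weights in weighted $L^p$, truncated at a fixed fraction of the Mhaskar–Rakhmanov–Saff number. For Hermite functions this gives (C) in $L^p$, $1<p<\infty$, when $T_n=U_n\le\theta\sqrt{2n}$ with $\theta<1$.
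* Musil and Spektor [7, Theorem 1.1] treated general pairs of spaces using the Stieltjes transform
$$\mathcal Sg(t)=\int_0^\infty\frac{g(s)}{s+t}\,ds .$$
They assume $T_n=U_n=o(n^{1/34})$, $\varphi_X(0+)=0$ and $X_b\subset Y$. They prove that $\mathcal S:X\to Y$ is bounded if and only if (C) holds and $\log(1+1/t)\in Y$.

By interpolation, the first two results also give sufficient conditions when $X=Y$ has suitable Boyd indices. We claim no novelty for those consequences.

### New results

For $n\ge0$ and $T\in[1,\infty]$ put

$$
\lambda=\sqrt{2n+1},\qquad \varepsilon=\lambda^{-1/3},\qquad \ell_T=\min(T,\lambda),\qquad \delta_T=\varepsilon+(\lambda-T)_+ .
$$

Thus $\ell_T+\delta_T=\lambda+\varepsilon$. Let

$$
k(u,v)=\min\bigl(u^{-1/4}v^{-3/4},\,u^{-3/4}v^{-1/4}\bigr),\qquad \mathcal Cg(u)=\int_0^\infty k(u,v)g(v)\,dv .
$$

This is the Calderón operator for the exponents $4/3$ and $4$. Define a *bulk operator* and an *edge operator*, both depending on $(n,T,U)$:

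$$
\mathcal Bg(t)=\chi_{(0,\ell_T)}(t)\int_0^{\ell_U}\frac{g(s)\,ds}{t+s+1/\lambda},\qquad
\mathcal Eg(t)=\chi_{(0,\ell_T)}(t)\int_0^{\ell_U}k(t+\delta_T,s+\delta_U)\,g(s)\,ds .
$$

**Theorem 1.** For all $n\ge0$, all $T,U\in[1,\infty]$ and all r.i. spaces $X,Y$,

$$
\|\chi_TS_n\chi_U\|_{X\to Y}\asymp\|\mathcal B\|_{X\to Y}+\|\mathcal E\|_{X\to Y},
$$

with absolute constants.

Write $\mathcal B_n,\mathcal E_n$ for the operators belonging to $(n,T_n,U_n)$.

**Theorem 2.** Let $X,Y$ be any r.i. spaces and let $T_n,U_n\to\infty$ be any sequences in $[1,\infty]$. Then (C) holds if and only if

$$
\|\mathcal S\|_{X\to Y}+\sup_n\|\mathcal E_n\|_{X\to Y}<\infty \tag{1}
$$

and

$$
\lim_{\tau\to0+}\Bigl(\|\mathcal S\chi_{(0,\tau)}\|_Y+\sup_n\|\mathcal E_n\chi_{(0,\tau)}\|_Y\Bigr)=0. \tag{2}
$$

If $\varphi_X(0+)=0$, then (1) implies (2).

Say that *the Stieltjes criterion is valid* for $(T_n,U_n)$ if, for all $X,Y$ with $\varphi_X(0+)=0$, (C) is equivalent to the boundedness of $\mathcal S:X\to Y$. The next result gives the exact range of the theorem of [7].

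**Corollary 3.**

(a) For $U_n=T_n$, the Stieltjes criterion is valid if and only if $\limsup T_n/\sqrt{2n}<1$.

(b) For $U_n=\infty$, it is valid if and only if $T_n=O(n^{1/3}\log^2n)$.

Part (b) concerns the Hermite series of $f$ itself, whose coefficients do not depend on $n$. The Orlicz modular theorem [7, Theorem 1.2] is a specialisation of the Stieltjes criterion, so it extends to both ranges.

For larger radii other criteria take over.

**Corollary 4.** Let $U_n=T_n$, $\varphi_X(0+)=0$ and $\beta=\liminf(\sqrt{2n}-T_n)$.

(a) If $\beta\le0$, which includes the untruncated series, then (C) holds if and only if $\mathcal C:X\to Y$ is bounded. For $X=Y$ this means that both Boyd indices lie in $(1/4,3/4)$.

(b) If $0<\beta<\infty$, then (C) holds if and only if $\mathcal S$ and $\chi_{(1,\infty)}\mathcal C\chi_{(1,\infty)}$ are bounded from $X$ to $Y$.

(c) For every $\gamma\in(0,1)$ there is a pair $X,Y$ for which (C) holds if and only if $\liminf n^{-\gamma/2}(\sqrt{2n}-T_n)>0$.

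**Corollary 5.** Let $L_T=\log\frac{\lambda+\varepsilon}{\delta_T}$. With constants depending only on $p$,

$$
\|\chi_TS_n\chi_U\|_{L^p\to L^p}\asymp
\begin{cases}
1,&4/3<p<4,\\
1+L_T^{1/4}\min(L_T,L_U)^{3/4},&p=4,\\
1+\lambda^{-3/4}\delta_T^{1/p-1/4}\ell_U^{1-1/p},&4<p<\infty.
\end{cases}
$$

For $1<p\le4/3$, replace $p$ by $p'$ and interchange $T$ and $U$. Consequently, (C) holds for $X=Y=L^p$ exactly under the following conditions.

| | $U_n=T_n$ | $U_n=\infty$ |
|---|---|---|
| $1<p<4/3$ | $\limsup T_n/\sqrt{2n}<1$ | $T_n=O(n^{p/2-1/6})$ |
| $p=4/3$ | $\limsup T_n/\sqrt{2n}<1$ | $T_n=O(n^{1/2}(\log n)^{-1/3})$ |
| $4/3<p<4$ | always | always |
| $4\le p<\infty$ | $\limsup T_n/\sqrt{2n}<1$ | $\limsup T_n/\sqrt{2n}<1$ |

The upper bound in Theorem 1 uses a decomposition of the kernel in the manner of Pollard [8] and of [1, 6]. For the lower bound we restrict the kernel to sets where the phase of $h_n$ is almost fixed, as is done for the Dirichlet kernel in [7]. The main new step is to place input and output on interlaced lacunary blocks approaching the turning point $\lambda$. There the Hermite kernel is positive and dominates the kernel of $\mathcal E$.

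## 2. Standard facts

We use the following facts from [2, Chapters 1–3]. Here $f^*$ is the nonincreasing rearrangement of $f$.

**(F1)** The embeddings $L^1\cap L^\infty\subset X\subset L^1+L^\infty$ are continuous, and Fatou's lemma holds for the norm of $X$. Hence, if nonnegative kernels converge pointwise, the norm of the limit operator is at most the lower limit of the norms.

**(F2)** $\int|fg|\le\int_0^\infty f^*g^*$, and $\int_0^t|g|\le t\|g\|_X/\varphi_X(t)$.

**(F3)** $\|g(\cdot/c)\|_X\le\max(1,c)\|g\|_X$ for $c>0$.

**(F4)** The Hilbert transform satisfies $(Hf)^*\le C\,\mathcal Sf^*$ for $f\in L^1$, with an absolute constant [2, Chapter 3, Theorems 4.7 and 4.8].

**(F5)** We have $\mathcal C=P+Q$, where

$$
Pg(u)=u^{-3/4}\int_0^uv^{-1/4}g(v)\,dv,\qquad Qg(u)=u^{-1/4}\int_u^\infty v^{-3/4}g(v)\,dv .
$$

The operator $P$ is bounded on $X$ if and only if the upper Boyd index is less than $3/4$. The operator $Q$ is bounded on $X$ if and only if the lower Boyd index exceeds $1/4$ [2, Chapter 3, Theorem 5.15]. Both indices of $L^p$ equal $1/p$.

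The kernel $k$ is symmetric, nonincreasing in each variable and homogeneous of degree $-1$. It satisfies

$$
k(u,v)=\min(u,v)^{-1/4}\max(u,v)^{-3/4}\ge\frac1{u+v}.
$$

By translation,

$$
\|\mathcal E\|_{X\to Y}=\|\chi_{I_T}\mathcal C\chi_{I_U}\|_{X\to Y},\qquad I_T=(\delta_T,\lambda+\varepsilon). \tag{3}
$$

In Sections 3–5 all implied constants are absolute. We write $h=h_n$ and $A=\chi_TS_n\chi_U$, and operator norms are taken from $X$ to $Y$.

## 3. The Hermite kernel

Recall that $h''=(x^2-\lambda^2)h$ and $\sqrt{2n+2}\,h_{n+1}=xh-h'$. Inserting the second identity in the Christoffel–Darboux formula [9, §5.5] shows that the kernel of $S_n$ is

$$
K(x,y)=\frac{h(x)h(y)}2+\frac{h(x)h'(y)-h'(x)h(y)}{2(x-y)}. \tag{4}
$$

Put $x_0=\lambda-\varepsilon$. For $|x|\le x_0$ let $\omega(x)=\sqrt{\lambda^2-x^2}$, and define the Prüfer amplitude $r>0$ and a continuous phase $\theta$ by

$$
\omega^{1/2}h=r\sin\theta,\qquad \omega^{-1/2}h'=r\cos\theta .
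$$

For $x\in\mathbb R$ put

$$
\rho(x)=\varepsilon+(\lambda-|x|)_+,\qquad w(x)=\exp\bigl(-(|x|-\lambda)_+/\varepsilon\bigr).
$$

The following estimates are classical in substance. We prove them in the form we need.

**Lemma 6.** On $[-x_0,x_0]$ we have $r\asymp1$ and $\omega/2\le\theta'\le3\omega/2$. On $\mathbb R$,

$$
|h|\lesssim(\lambda\rho)^{-1/4}w,\qquad |h'|\lesssim(\lambda\rho)^{1/4}w. \tag{5}
$$

*Proof.* Let $u=r\sin\theta$, $v=r\cos\theta$ and $\mu=x/(2\omega^3)$. On $[-x_0,x_0]$ the function $\mu$ increases, and $|\mu|\le1/2$ because $\omega^2\ge\lambda\varepsilon=\lambda^{2/3}$. The differential equation gives

$$
u'=\omega(v-\mu u),\qquad v'=\omega(\mu v-u).
$$

Hence $\theta'=\omega(1-\mu\sin2\theta)$, which proves the bounds on $\theta'$.

The function $W=r^2-2\mu uv$ lies between $r^2/2$ and $3r^2/2$, and $W'=-2\mu'uv$. Thus $|W'|\le2\mu'W$, and integration gives $r\asymp r(0)$. Moreover $r(0)^2=\lambda h(0)^2+h'(0)^2/\lambda\asymp1$, since

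$$
h_{2j}(0)^2=\pi^{-1/2}4^{-j}\tbinom{2j}{j},\qquad h_{2j+1}'(0)^2=2(2j+1)h_{2j}(0)^2 .
$$

As $\omega^2\asymp\lambda\rho$, this also proves (5) on $[-x_0,x_0]$.

By parity it remains to consider $x\ge x_0$, where $\lambda\rho\asymp\varepsilon^{-2}$. The function $G=h'^2+(\lambda^2-x^2)h^2$ satisfies $G'=-2xh^2$ and tends to $0$ at infinity. So $0\le G\le G(x_0)\lesssim1/\varepsilon$ for $x\ge x_0$. On $[x_0,\lambda]$ this gives $|h'|\lesssim\varepsilon^{-1/2}$, and integrating from $x_0$ gives $|h|\lesssim\varepsilon^{1/2}$.

On $[\lambda,\infty)$ we have $(hh')'=h'^2+(x^2-\lambda^2)h^2\ge0$ and $hh'\to0$, so $hh'\le0$. Therefore $h^2$ and $h'^2$ are both nonincreasing there. For $x\ge\lambda+\varepsilon$ we have $x^2-\lambda^2\ge\varepsilon^{-2}$, so $G\ge0$ gives $|h'|\ge|h|/\varepsilon$, and hence $(h^2)'\le-2h^2/\varepsilon$. This proves the bound on $h$. The bound on $h'$ follows from monotonicity and the mean value theorem, which give

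$$
\varepsilon|h'(x)|\le|h(x)-h(x-\varepsilon)|\le2|h(x-\varepsilon)|\qquad(x\ge\lambda+\varepsilon).\qquad\square
$$

Put $a=(\lambda\rho)^{1/4}h$ and $b=(\lambda\rho)^{-1/4}h'$, so that $|a|,|b|\lesssim w$. Define

$$
D(x,y)=\frac{a(x)b(y)-b(x)a(y)}{2(x-y)},\qquad R=K-D .
$$

**Lemma 7.** For $x\ne y$,

$$
|R(x,y)|\lesssim w(x)w(y)\,k(\rho(x),\rho(y)),\qquad |D(x,y)|\lesssim\frac{w(x)w(y)}{|x-y|+1/\lambda}.
$$

*Proof.* Write $u=\rho(x)$ and $v=\rho(y)$. By (4),

$$
2R=h(x)h(y)+a(x)b(y)\frac{(v/u)^{1/4}-1}{x-y}-b(x)a(y)\frac{(u/v)^{1/4}-1}{x-y}.
$$

We have $|u-v|\le|x-y|$ and $|u^{1/4}-v^{1/4}|\le|u-v|\max(u,v)^{-3/4}$. So both fractions are at most $k(u,v)$ in modulus. Since $u,v\le2\lambda$, we also have $\lambda^{-1/2}(uv)^{-1/4}\lesssim k(u,v)$. This proves the bound on $R$. In particular $|R|\lesssim\lambda w(x)w(y)$, because $k(u,v)\le1/\varepsilon\le\lambda$.

Letting $y\to x$ in (4) gives $2K(x,x)=h^2+h'^2+(\lambda^2-x^2)h^2$. By (5) and the inequality $\lambda^2-x^2\le2\lambda\rho$, this is $\lesssim\lambda w(x)^2$. By Cauchy–Schwarz, $|K(x,y)|\lesssim\lambda w(x)w(y)$. The same bound therefore holds for $D$. Finally, $|D|\lesssim w(x)w(y)/|x-y|$ by definition. $\square$

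## 4. The upper bound in Theorem 1

Cut $(-T,T)$ at the points $0$ and $\pm(\lambda+j\varepsilon)$, $j\ge0$. Each resulting cell $\Delta$ has length at most $\ell_T$. The numbers $w_\Delta=\sup_\Delta w$ satisfy $\sum_\Delta w_\Delta\lesssim1$.

For $x\in\Delta$, let $\tau_\Delta(x)$ be the distance from $x$ to the endpoint of $\Delta$ farther from $0$. Then

$$
\rho(x)\ge\tfrac12\bigl(\delta_T+\tau_\Delta(x)\bigr). \tag{6}
$$

Indeed, $\rho=\delta_T+\tau_\Delta$ on the two central cells. On any other cell, $\rho=\varepsilon=\delta_T\ge\tau_\Delta$.

Cut $(-U,U)$ into cells $\Delta'$ in the same way. Fix $f\in X$ and two cells $\Delta,\Delta'$. Put $f_1=f\chi_{\Delta'}\in L^1$, so that $f_1^*\le f^*\chi_{(0,\ell_U)}$. We use the letters $D,R$ also for the corresponding integral operators.

Let $\Phi=\chi_\Delta Df_1$. Then $|\Phi|\lesssim w_\Delta(|H(af_1)|+|H(bf_1)|)$, so (F4) gives

$$
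\Phi^*(t)\lesssim w_\Delta w_{\Delta'}\int_0^{\ell_U}\frac{f^*(s)}{s+t}\,ds .
$$

Lemma 7 and (F2) give

$$
\|\Phi\|_\infty\lesssim w_\Delta w_{\Delta'}\int_0^{\ell_U}\frac{f^*(s)}{s+1/\lambda}\,ds .
$$

Use the first bound for $t\ge1/\lambda$ and the second for $t<1/\lambda$. Since $\Phi^*(t)=0$ for $t\ge\ell_T$, we obtain $\Phi^*\lesssim w_\Delta w_{\Delta'}\mathcal Bf^*$.

Next let $g=|f|\circ\tau_{\Delta'}^{-1}$ on $(0,|\Delta'|)$, and $g=0$ elsewhere. Then $\|g\|_X\le\|f\|_X$. By Lemma 7 and (6),

$$
|Rf_1(x)|\lesssim w_\Delta w_{\Delta'}\,\mathcal Eg(\tau_\Delta(x))\qquad(x\in\Delta).
$$

Consequently

$$
\|\chi_\Delta S_n(f\chi_{\Delta'})\|_Y\lesssim w_\Delta w_{\Delta'}\bigl(\|\mathcal B\|+\|\mathcal E\|\bigr)\|f\|_X .
$$

Summing over $\Delta$ and $\Delta'$ proves the upper bound. $\square$

## 5. The lower bound in Theorem 1

### 5.1 Small $n$

Suppose $\lambda<16\pi$. The kernels of $\mathcal B$ and $\mathcal E$ are at most $\lambda$ and are supported in $(0,\lambda)^2$. By (F2) and (F3), both norms are $\lesssim\varphi_Y(1)/\varphi_X(1)$. On the other hand, for $f=\chi_{(0,1)}$,

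$$
\|Af\|_Y\ge\varphi_Y(1)\langle S_nf,f\rangle\ge\varphi_Y(1)\langle f,h_0\rangle^2 .
$$

Thus $\|A\|\gtrsim\varphi_Y(1)/\varphi_X(1)$, as required. From now on $\lambda\ge16\pi$.

### 5.2 A transfer lemma

**Lemma 8.** Let $\mathcal K$ have a kernel $\kappa\ge0$ on $(0,\infty)^2$ that is nonincreasing in each variable and vanishes outside $(0,\ell_T)\times(0,\ell_U)$. Let $0<c\le1$. Let $E\subset(-T,T)$ and $F\subset(-U,U)$ be bounded measurable sets with $|E|\ge c\ell_T$ and $|F|\ge c\ell_U$. Suppose that $\xi:E\to(0,|E|)$ and $\eta:F\to(0,|F|)$ preserve measure, and that

$$
K(x,y)\ge c\,\kappa(\xi(x),\eta(y))\quad\text{a.e. on }E\times F .
$$

Then $\|A\|\ge c^3\|\mathcal K\|$.

*Proof.* Given $0\le g\in X$, put $f(y)=g(\eta(y)/c)$ on $F$ and $f=0$ elsewhere. By (F3), $\|f\|_X\le\|g\|_X$. For a.e. $x\in E$, monotonicity of $\kappa$ gives

$$
Af(x)\ge c\int_0^{|F|}\kappa\bigl(\xi(x)/c,s/c\bigr)g(s/c)\,ds=c^2\,\mathcal Kg(\xi(x)/c).
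$$

The function $\mathcal Kg(\cdot/c)$ vanishes outside $(0,|E|)$. Hence $\|Af\|_Y\ge c^2\|\mathcal Kg(\cdot/c)\|_Y\ge c^3\|\mathcal Kg\|_Y$, again by (F3). $\square$

We shall use the maps $x\mapsto|E\cap(-\infty,x)|$ and $x\mapsto|E\cap(x,\infty)|$. Up to null sets, each is a measure-preserving map from $E$ onto $(0,|E|)$.

### 5.3 Sets of almost fixed phase

Let

$$
\Gamma=\bigl\{|x|\le x_0:\theta(x)\in[\tfrac\pi4,\tfrac\pi3]+2\pi\mathbb Z\bigr\},\qquad
\Gamma'=\bigl\{|x|\le x_0:\theta(x)\in[\tfrac{2\pi}3,\tfrac{3\pi}4]+2\pi\mathbb Z\bigr\}.
$$

On both sets $h>0$ and $h\asymp\omega^{-1/2}$. The function $m=h'/h=\omega\cot\theta$ satisfies $\omega/\sqrt3\le m\le\omega$ on $\Gamma$, and $m<0$ on $\Gamma'$. By (4),

$$
K(x,y)\ge\frac{h(x)h(y)}2\cdot\frac{m(y)-m(x)}{x-y}\qquad(x,y\in\Gamma\cup\Gamma',\ x\neq y). \tag{7}
$$

Call an interval $J\subset[-x_0,x_0]$ *regular* if $\omega_J=\inf_J\omega$ satisfies $\sup_J\omega\le2\omega_J$ and $|J|\omega_J\ge4\pi$. For a regular interval,

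$$
|\Gamma\cap J|\ge|J|/288,\qquad|\Gamma'\cap J|\ge|J|/288. \tag{8}
$$

Indeed, $\omega_J/2\le\theta'\le3\omega_J$ on $J$. So $\theta$ runs through at least $\lfloor|J|\omega_J/(4\pi)\rfloor\ge|J|\omega_J/(8\pi)$ full periods. Each period contributes measure at least $\pi/(36\omega_J)$ to each set.

In particular, (8) applies to $(0,x)$ and $(-x,0)$ whenever $8\pi/\lambda\le x\le\lambda/2$. This range includes $x=\ell_T/2$ and $x=\ell_U/2$.

### 5.4 The bulk operator

Take

$$
E=\Gamma'\cap(0,\ell_T/2),\qquad F=\Gamma\cap(-\ell_U/2,0),\qquad \xi(x)=|E\cap(0,x)|,\qquad \eta(y)=|F\cap(y,0)| .
$$

By (8), $|E|\gtrsim\ell_T$ and $|F|\gtrsim\ell_U$. Also by (8), $x\lesssim\xi(x)+1/\lambda$ on $E$ and $|y|\lesssim\eta(y)+1/\lambda$ on $F$.

On $E\times F$ we have $h(x)h(y)\gtrsim1/\lambda$ and $m(y)-m(x)\gtrsim\lambda$. So (7) gives

$$
K(x,y)\gtrsim\frac1{x+|y|}\gtrsim\frac1{\xi(x)+\eta(y)+1/\lambda}.
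$$

Lemma 8 yields $\|\mathcal B\|\lesssim\|A\|$.

### 5.5 The edge operator

If $\min(\delta_T,\delta_U)>\lambda/256$, the kernel of $\mathcal E$ is at most $256/\lambda$. It is then at most $768$ times the kernel of $\mathcal B$, and §5.4 finishes the proof.

Otherwise we verify the hypotheses of Lemma 8 for $\mathcal E$. Since $K$ and $k$ are symmetric, these hypotheses are unchanged when $(T,E,\xi)$ and $(U,F,\eta)$ are interchanged. We may therefore assume $\delta_T\le\lambda/256$.

For $j\ge0$ put

$$
d_j=16^{-j}\lambda,\qquad J_j=(\lambda-d_j,\ \lambda-d_j/2).
$$

On $J_j$ we have $\lambda d_j/2\le\lambda^2-x^2\le2\lambda d_j$. If $V\in\{T,U\}$ and $d_j\ge16\delta_V$, then $J_j\subset(0,\min(V,x_0))$. Such an interval is regular, because

$$
|J_j|\,\omega_{J_j}\ge\lambda^{1/2}(d_j/2)^{3/2}\ge\lambda^{1/2}(8\varepsilon)^{3/2}=8^{3/2}>4\pi .
$$

Let $x\in\Gamma\cap J_i$ and $y\in\Gamma\cap J_j$ with $i>j$. Then $0<x-y<d_j$ and $\omega(x)\le\omega(y)/2$. Hence

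$$
m(y)-m(x)\ge\bigl(3^{-1/2}-\tfrac12\bigr)\omega(y).
$$

By (7), $K(x,y)\gtrsim\omega(x)^{-1/2}\omega(y)^{1/2}/d_j\asymp d_i^{-1/4}d_j^{-3/4}$. By symmetry,

$$
K(x,y)\gtrsim k(d_i,d_j)\qquad(x\in\Gamma\cap J_i,\ y\in\Gamma\cap J_j,\ i\ne j). \tag{9}
$$

Now take

$$
E=\Gamma\cap\bigcup_{\substack{i\text{ odd}\\ d_i\ge16\delta_T}}J_i,\qquad
F=\Gamma\cap\Bigl((0,\ell_U/2)\cup\bigcup_{\substack{j\ge2\text{ even}\\ d_j\ge16\delta_U}}J_j\Bigr),
$$

with $\xi(x)=|E\cap(x,\infty)|$ and $\eta(y)=|F\cap(y,\infty)|$. Note that $(0,\ell_U/2)\subset J_0$. The index $i=1$ occurs in $E$ because $\delta_T\le\lambda/256$. So (8) gives $|E|\gtrsim\lambda\ge\ell_T$ and $|F|\gtrsim\ell_U$.

Let $x\in E\cap J_i$. If $d_{i+2}\ge16\delta_T$, then $\xi(x)\ge|\Gamma\cap J_{i+2}|\gtrsim d_i$. Otherwise $d_i<16^3\delta_T$. In both cases $d_i\lesssim\xi(x)+\delta_T$. In the same way, $d_j\lesssim\eta(y)+\delta_U$ for $y\in F\cap J_j$, including $j=0$.

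The indices $i$ and $j$ have different parity, so (9) applies on all of $E\times F$. By monotonicity and homogeneity of $k$,

$$
K(x,y)\gtrsim k\bigl(\xi(x)+\delta_T,\ \eta(y)+\delta_U\bigr)\quad\text{on }E\times F .
$$

Lemma 8 yields $\|\mathcal E\|\lesssim\|A\|$. Theorem 1 is proved. $\square$

## 6. Proof of Theorem 2

Let $A_n=\chi_{T_n}S_n\chi_{U_n}$. Each $A_n$ is a bounded finite-rank operator from $L^1+L^\infty$ to $L^1\cap L^\infty$.

The kernels of $\mathcal B_n$ are dominated by $1/(s+t)$ and converge to it pointwise. By (F1) and Theorem 1, for every r.i. space $Z$,

$$
\sup_n\|A_n\|_{Z\to Y}\asymp\|\mathcal S\|_{Z\to Y}+\sup_n\|\mathcal E_n\|_{Z\to Y}, \tag{10}
$$

with absolute constants.

Let $Z_\tau$ be $L^1\cap L^\infty$ with the norm $\max(\|f\|_\infty,\|f\|_1/\tau)$, and put $\Omega(\tau)=\sup_n\|A_n\|_{Z_\tau\to Y}$. Suppose $\mathcal K$ has a nonnegative kernel that is nonincreasing in the integration variable. Then $|\mathcal Kg|\le\mathcal K\chi_{(0,\tau)}$ for $g$ in the unit ball of $Z_\tau$, so $\|\mathcal K\|_{Z_\tau\to Y}=\|\mathcal K\chi_{(0,\tau)}\|_Y$. Applying (10) with $Z=X$ and $Z=Z_\tau$, we see that (1) and (2) together are equivalent to

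$$
\sup_n\|A_n\|_{X\to Y}<\infty\quad\text{and}\quad\Omega(0+)=0. \tag{11}
$$

**Necessity.** Assume (C). By the uniform boundedness principle, the $A_n$ are uniformly bounded from $X_b$ to $Y$. For $f\in X$, the functions $f_j=f\chi_{\{|x|\le j,\ |f|\le j\}}$ belong to $X_b$ and satisfy $\|f_j\|_X\le\|f\|_X$. Their Hermite coefficients converge to those of $f$, so $A_nf_j\to A_nf$ in $Y$ for each $n$. This gives the first half of (11).

For the second half we use the category argument of the Vitali–Hahn–Saks theorem. The set $M=\{f\in L^1:|f|\le1\}$ is complete in the $L^1$ metric. It lies in $X_b$, because simple functions are dense in $L^1\cap L^\infty$. Fix $\sigma>0$. By (C), the closed sets

$$
M_N=\{f\in M:\|A_nf-A_Nf\|_Y\le\sigma\text{ for all }n\ge N\}
$$

cover $M$. By Baire's theorem, some $M_N$ contains a closed ball of $M$, say with centre $f_0$ and radius $2\tau_0$.

Let $\tau\le\tau_0$ and $\|g\|_{Z_\tau}\le1$. The functions $f_\pm=(1-|g|)f_0\pm g$ lie in that ball, and $g=(f_+-f_-)/2$. Hence $\|A_ng-A_Ng\|_Y\le\sigma$ for $n\ge N$. It follows that

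$$
\Omega(\tau)\le\sigma+\tau\max_{n\le N}\|A_n\|_{L^1\to Y}.
$$

Since $\sigma$ was arbitrary, $\Omega(0+)=0$.

**Sufficiency.** Assume (11). Since $g^*\le2\,\mathcal Sg^*$, (10) shows that $X$ embeds continuously in $Y$, and that $\|g\|_Y\lesssim\Omega(\tau)\|g\|_{Z_\tau}$.

If $\phi\in C_c^\infty$, its Hermite series converges to $\phi$ in the Schwartz space, hence in $L^1\cap L^\infty$ and in $Y$. For large $n$ we have $A_n\phi-\phi=\chi_{T_n}(S_n\phi-\phi)$. Thus $A_n\phi\to\phi$ in $Y$.

Let $f$ be simple with $|f|\le1/2$. For each $\tau>0$ there is $\phi\in C_c^\infty$ with $|\phi|\le1/2$ and $\|f-\phi\|_1\le\tau$. Then $\|f-\phi\|_{Z_\tau}\le1$, so

$$
\limsup_n\|A_nf-f\|_Y\lesssim\Omega(\tau).
$$

Letting $\tau\to0$ and rescaling proves convergence for all simple functions. The uniform bound in (11) and the embedding $X\subset Y$ extend it to $X_b$.

Finally, $\|\mathcal K\chi_{(0,\tau)}\|_Y\le\|\mathcal K\|_{X\to Y}\,\varphi_X(\tau)$. So (1) implies (2) when $\varphi_X(0+)=0$. $\square$

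## 7. Proofs of the corollaries

Each individual $\mathcal E_n$ has a bounded kernel with bounded support, so only large $n$ matter in (1). Note also that $\limsup T_n/\sqrt{2n}<1$ is equivalent to $\inf_n\delta_{T_n}/\lambda>0$.

### Proof of Corollary 5

Hilbert's inequality and the test function $\chi_{(0,1)}$ give $\|\mathcal B\|_{L^p\to L^p}\asymp1$. It remains to estimate the norm in (3). For $4/3<p<4$ it is bounded, by (F5).

Let $p=4$. Since $P$ is bounded on $L^4$, it suffices to consider $\chi_{I_T}Q\chi_{I_U}$. Under the $L^4$-isometry $G(z)=u^{1/4}g(u)$, $u=(\lambda+\varepsilon)e^{-z}$, this operator becomes

$$
G\mapsto\int_0^{\min(z,L_U)}G,\qquad L^4(0,L_U)\to L^4(0,L_T).
$$

Put $L=\min(L_T,L_U)$. By Hölder's inequality the norm is at most $L_T^{1/4}L^{3/4}$. The test function $G=\chi_{(0,L/2)}$ shows that it is at least half of this.

Let $p>4$. Since $k(u,v)\le u^{-1/4}v^{-3/4}$,

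$$
\|\mathcal E\|_{L^p\to L^p}\le\|u^{-1/4}\|_{L^p(I_T)}\|v^{-3/4}\|_{L^{p'}(I_U)}\lesssim\delta_T^{1/p-1/4}\lambda^{-3/4}\ell_U^{1-1/p}. \tag{12}
$$

Here we used that $3p'/4<1$, and that the mean of $v^{-3p'/4}$ over $I_U$ is at most its mean over $(0,\lambda+\varepsilon)$.

If $\delta_T>\lambda/2$, the right side of (12) is $\lesssim1$. Otherwise $(\delta_T,2\delta_T)\subset I_T$, and on this interval $\mathcal C\chi_{I_U}\ge\ell_U\,k(2\delta_T,2\lambda)$. This gives the matching lower bound.

The case $p\le4/3$ follows by duality. The table follows from these norm estimates, Theorem 2 and (10). We spell out the first two entries for $U=\infty$.

* If $1<p<4/3$, the quantity that must be bounded is $\lambda^{-3/4}\varepsilon^{3/4-1/p}\ell_T^{1/p}=(\ell_T/\lambda^{p-1/3})^{1/p}$.
* If $p=4/3$, it is $(\log\lambda)^{1/4}L_T^{3/4}$, where $L_T=-\log\bigl(1-\ell_T/(\lambda+\varepsilon)\bigr)$. $\square$

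In the remaining proofs, constants may depend on the spaces and the sequences.

### Proof of Corollary 3

**(a)** If $\delta_{T_n}\ge c\lambda$, the kernel of $\mathcal E_n$ is at most $1/(c\lambda)\le2/(c(s+t))$ on its support. Thus (1) reduces to the boundedness of $\mathcal S$. If instead $\limsup T_n/\sqrt{2n}\ge1$, then (C) fails in $L^4$ by Corollary 5, although $\mathcal S$ is bounded on $L^4$.

**(b), sufficiency.** By Theorem 2, (C) always implies that $\mathcal S:X\to Y$ is bounded. Conversely, suppose that $\mathcal S$ is bounded and that $T=T_n\lesssim\lambda^{2/3}\log^2\lambda$. We must bound $\|\mathcal E_n\|_{X\to Y}$.

The boundedness of $\mathcal S$ has two consequences. First,

$$
\int_0^\infty|g(s)|\log(1+1/s)\,ds=\int_0^1\mathcal S|g|\lesssim\|g\|_X . \tag{13}
$$

Second, $\mathcal S\chi_{(0,1)}(t)=\log(1+1/t)$ belongs to $Y$, and its integral over $(0,T)$ is at least $\log(1+T)$. By (F2),

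$$
\varphi_Y(T)\lesssim\frac{T}{\log(1+T)}\lesssim\lambda^{2/3}\log\lambda . \tag{14}
$$

The last step uses that $T/\log(1+T)$ is increasing.

For large $n$ we have $T\le\lambda^{3/4}\le\lambda/2$. The kernel of $\mathcal E_n$ is then $\lesssim\lambda^{-3/4}(s+\varepsilon)^{-1/4}$ on $(0,T)\times(0,\lambda)$. For $s\ge1$ this is $\lesssim1/(s+t)$, because $\lambda^{3/4}s^{1/4}\ge\max(s,T)$.

For $0<s<1$ we claim that

$$
(s+\varepsilon)^{-1/4}\lesssim\frac{\varepsilon^{-1/4}}{\log\lambda}\log(1+1/s).
$$

If $s\le\varepsilon^{1/2}$, this holds because $\log(1+1/s)\ge\frac16\log\lambda$. If $s>\varepsilon^{1/2}$, it holds because the left side is at most $\varepsilon^{-1/8}$.

Since $\lambda^{-3/4}\varepsilon^{-1/4}=\lambda^{-2/3}$, (13) and (14) now give

$$
\|\mathcal E_ng\|_Y\lesssim\bigl\|\mathcal S|g|\bigr\|_Y+\frac{\varphi_Y(T)}{\lambda^{2/3}\log\lambda}\|g\|_X\lesssim\|g\|_X .
$$

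**(b), necessity.** Consider the r.i. norms

$$
\|g\|_X=\int_0^\infty g^*(s)\bigl(1+\log_+(1/s)\bigr)\,ds,\qquad \|g\|_Y=\sup_{t\ge1}\frac1{\log(1+t)}\int_0^tg^* .
$$

Then $\varphi_X(0+)=0$. We have $|\mathcal Sg|\le\mathcal Sg^*$, and $\mathcal Sg^*$ is nonincreasing. Since $1+t/s\le(1+t)\max(1,1/s)$,

$$
\int_0^t\mathcal Sg^*=\int_0^\infty g^*(s)\log(1+t/s)\,ds\le2\log(1+t)\,\|g\|_X\qquad(t\ge1).
$$

Thus $\mathcal S:X\to Y$ is bounded.

Take $g=\chi_{(0,\varepsilon)}$. For large $n$ we have $\|g\|_X\lesssim\varepsilon\log\lambda$. On $(0,\ell_{T_n})$,

$$
\mathcal E_ng\ge\varepsilon\,k(2\lambda,2\varepsilon)=\tfrac12\varepsilon\lambda^{-2/3}.
$$

Also $\varphi_Y(\ell_{T_n})\ge\ell_{T_n}/\log(1+\lambda)$. Therefore

$$
\|\mathcal E_n\|_{X\to Y}\gtrsim\frac{\min(T_n,\lambda)}{\lambda^{2/3}\log^2\lambda}.
$$

By Theorem 2, (C) for this pair forces $T_n=O(n^{1/3}\log^2n)$. $\square$

### Proof of Corollary 4

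Write $\delta=\delta_{T_n}$. Since $\lambda-\sqrt{2n}\to0$ and $\varepsilon\to0$, we have $\liminf\delta=\max(\beta,0)$.

**(a)** The kernels of $\mathcal S$ and of every $\mathcal E_n$ are dominated by $k(t,s)$. Along a subsequence, the kernels of $\mathcal E_n$ converge to $k(t,s)$. By (F1), condition (1) is equivalent to the boundedness of $\mathcal C$. The statement about Boyd indices is (F5).

**(b)** Here $\inf_n\delta>0$, so the kernels of $\mathcal E_n$ are $\lesssim k(t+1,s+1)$. Along a subsequence they converge to $k(t+\beta,s+\beta)\asymp k(t+1,s+1)$. Apply (F1) and translate by $1$.

**(c)** Choose $4<p<q<\infty$ with $\frac14-\frac1p=\gamma\bigl(\frac14-\frac1q\bigr)$. Let $X=L^2+L^p$ and $Y=L^2+L^q$. Then $\mathcal S$ is bounded on $X$, and $X\subset Y$.

The $\mathcal E_n$ are uniformly bounded on $L^2$, by (3) and (F5). As in (12),

$$
\|\mathcal E_n\|_{L^p\to L^q}\lesssim\delta^{1/q-1/4}\lambda^{1/4-1/p}=(\lambda^\gamma/\delta)^{1/4-1/q}.
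$$

So $\delta\gtrsim\lambda^\gamma$ implies (1).

Conversely, suppose $d=\max(\delta,1)\le\lambda/2$. Then $(d,2d)\subset I_{T_n}$, and $\mathcal C\chi_{I_{T_n}}\gtrsim(\lambda/d)^{1/4}$ on this interval. Since $\|\chi_{I_{T_n}}\|_X\le\lambda^{1/p}$ and $\varphi_Y(d)\asymp d^{1/q}$, (3) gives

$$
\|\mathcal E_n\|_{X\to Y}\gtrsim(\lambda^\gamma/d)^{1/4-1/q}.
$$

Hence (1) forces $\delta\gtrsim\lambda^\gamma$ for large $n$, which is the stated condition. $\square$
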